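# Exact standing waves of quintic and higher-order discrete nonlinear Schrödinger equations: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maruno, Ohta and Joshi found exact solitons of a quintic discrete nonlinear Schrödinger (QDNLS) equation at the frequencies where its stationary mapping reduces to the McMillan mapping. We prove that no other frequency admits an exact standing wave, even if every profile satisfying an algebraic differential equation is counted as exact. The classification covers all lattices of this type with rational nonlinearities, and it includes bright, dark, periodic and current-carrying waves. It follows from an analogue of Hölder's theorem on the Gamma function. If $F$ is rational of degree at least three and $\Phi$ is a nonconstant meromorphic solution of $\Phi(z+1)+\Phi(z-1)=F(\Phi(z))$, then $\Phi(z)$, $\Phi(z+1)$ and all their derivatives are algebraically independent.

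## 1. Introduction

Discrete nonlinear Schrödinger (DNLS) equations describe self-trapped beams in waveguide arrays [1] and localized states in many other lattices. Explicit solutions serve as test cases and as starting points for perturbation theory, but few are known. We consider the family [2]
$$
i\dot\psi_n+A(|\psi_n|^2)(\psi_{n+1}+\psi_{n-1})+B(|\psi_n|^2)\psi_n=0, \tag{1}
$$
where $A$ and $B$ are real rational functions, regular at $0$, with $A(0)\neq0$. It contains the QDNLS equation of Maruno, Ohta and Joshi [3],
$$
A(\rho)=\alpha+\gamma\rho+\delta\rho^2,\qquad B(\rho)=-2\alpha+\beta\rho. \tag{2}
$$
It also contains the cubic, Ablowitz–Ladik (AL), Salerno and saturable lattices.

In Ref. [3], sech, tanh and elliptic solutions of (2) were obtained at two special frequencies. There a common factor cancels, and the stationary equation becomes the McMillan mapping [4]. The same cancellation lies behind the exact solutions later found for the saturable lattice [5] and for lattices of arbitrarily high order [6]. Cubic lattices whose stationary equation reduces to a first-order mapping were classified in Ref. [7]. Current-carrying AL waves were studied recently in Ref. [8].

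These works give sufficient conditions for exact solutions. They leave open the question, raised in Ref. [3], of which lattices have them. Integrability criteria do not answer it, because a non-integrable equation may have exact particular solutions. Suris's classification [9] assumes a first integral. The necessary conditions of Ablowitz, Halburd and Herbst [10] and of Halburd and Korhonen [11] assume a solution that is meromorphic in the whole plane and of finite order. That assumption excludes even expressions such as $\exp(e^z)$.

Here we answer the question for the family (1). We call a function *differentially algebraic* (DA) if it satisfies a nontrivial polynomial differential equation. This class contains the elementary, elliptic, theta, hypergeometric and Painlevé functions. It is closed under algebraic operations, composition, inversion and integration. We show that DA profiles exist only in the McMillan case.

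Results of this kind go back to Hölder [12]. They are known for the first-order nonlinear equations of Schröder, Böttcher and Abel [13,14] and for linear difference equations [15]. Our equation is nonlinear and of second order.

The strategy of excluding invariant webs and affine structures comes from the Cartan–Malgrange–Casale approach to irreducibility. Cantat and Loray used it for Painlevé VI [16], and Casale and Davy computed the corresponding Galois groupoids of discrete Painlevé equations at general parameter values [17]. Birational mappings with an invariant foliation were classified in Ref. [18]. We exclude these structures directly and for all parameter values, using a degree count and a Liouville theorem.

## 2. Stationary mappings and exact solutions

Substituting $\psi_n=\phi_ne^{-i\omega t}$ in Eq. (1) gives
$$
\phi_{n+1}+\phi_{n-1}=g(|\phi_n|^2)\,\phi_n,\qquad g=-\frac{\omega+B}{A}. \tag{3}
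$$
Put $\rho_n=|\phi_n|^2$ and $\bar\phi_n\phi_{n+1}=s_n+iJ$. By Eq. (3), the current $J$ does not depend on $n$.

If $J=0$, as for every localized solution, then $\phi_n$ is real up to a constant phase and obeys
$$
\phi_{n+1}+\phi_{n-1}=F(\phi_n),\qquad F(y)=y\,g(y^2).
$$
Let $d$ be the degree of $F$, that is, the larger of the degrees of its numerator and denominator in lowest terms. Then $d\le2$ exactly when
$$
g(\rho)=\frac{c}{1+a\rho} \tag{4}
$$
for some constants $a,c$. This is the McMillan case, in which Eq. (3) is the stationary AL equation or is linear.

The solutions of Refs. [3,5,6] have the form $\phi_n=\Phi(n+\xi)$ with an arbitrary centre $\xi$. Accordingly, let $\mathcal D\subset\mathbb C$ be a connected open set with $\mathcal D+1\subset\mathcal D$, for example a thin half-strip. A *profile* is a meromorphic function on $\mathcal D$ satisfying
$$
\Phi(z)+\Phi(z+2)=F(\Phi(z+1)). \tag{5}
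$$
For a fixed current $J\ne0$, an *intensity profile* is a meromorphic function $\rho$ on $\mathcal D$ such that, for some meromorphic $s$,
$$
\rho(z)\rho(z+1)=s(z)^2+J^2,\qquad s(z)+s(z+1)=\rho(z+1)\,g(\rho(z+1)). \tag{6}
$$
These are the relations that Eq. (3) imposes on $\rho_n$ and $s_n$. An *exact standing wave* is one given by a nonconstant DA profile or intensity profile.

**Theorem 1.** *Let $F$ be any complex rational function of degree $d\ge3$.*

*(a) If $\Phi$ is a nonconstant meromorphic solution of Eq. (5), then the functions $\Phi^{(j)}(z)$ and $\Phi^{(j)}(z+1)$, $j\ge0$, are algebraically independent over $\mathbb C$.*

*(b) If $F(y)=yg(y^2)$ with $g$ regular at $0$, the same holds for every nonconstant intensity profile $\rho$ with $J\neq0$.*

The proof is given in Section 3. Part (a) also covers staggered waves $(-1)^n\Phi(n+\xi)$, since they correspond to $-F$.

**Theorem 2.** *The lattice (1) has an exact standing wave of frequency $\omega$ if and only if $g$ has the form (4). For the QDNLS equation (2), with $\nu=2\alpha-\omega$, this condition is*
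$$
\alpha\beta^2+\beta\gamma\nu+\delta\nu^2=0. \tag{7}
$$

*Proof.* Necessity follows from Theorem 1. For sufficiency we recall the classical solutions.

If $ac=0$, the equation is linear. Take $\Phi=e^{\kappa z}+e^{\bar\kappa z}$, where $2\cosh\kappa=c$ and $\kappa\ne0$.

If $ac\neq0$, the addition formula for the Jacobi function of modulus $k$ shows that $\Phi=b\,\mathrm{cn}(\kappa z+v_0)$ is a solution when
$$
c=\frac{2\,\mathrm{cn}\,\kappa}{\mathrm{dn}^2\kappa},\qquad ab^2=\frac{k^2\,\mathrm{sn}^2\kappa}{\mathrm{dn}^2\kappa}.
$$
For $k$ close to $1$, the first equation has a real solution with $\mathrm{sn}\,\kappa\ne0$. The profile is real on the real axis if we take $v_0=0$ for $a>0$ and $v_0=iK'$ for $a<0$.

For Eq. (2) we have $g=(\nu-\beta\rho)/(\alpha+\gamma\rho+\delta\rho^2)$. If $\beta\neq0$, this has the form (4) exactly when the denominator vanishes at $\rho=\nu/\beta$. If $\beta=0$, it has that form exactly when $\delta\nu=0$. Both conditions are Eq. (7). ∎

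**The standard lattices.** For $\beta\delta\ne0$, the roots of Eq. (7) are
$$
\omega=2\alpha+\frac{\beta\left(\gamma\pm\sqrt{\gamma^2-4\alpha\delta}\right)}{2\delta}.
$$
These are the two frequencies of Ref. [3], so that list is complete. If $\gamma^2<4\alpha\delta$, there is no exact standing wave at any frequency. Theorem 2 settles the other models in the same way.

- The cubic lattice ($\gamma=\delta=0$, $\beta\ne0$) has no exact standing wave.
- The Salerno lattice ($\delta=0$, $\beta\gamma\ne0$) has them only at $\nu=-\alpha\beta/\gamma$. The stationary equation is then linear, so none of them is localized.
- The saturable lattice ($A=1$, $B=-2+b\rho/(1+\rho)$, $b\neq0$) has them only at the frequency $\omega=2-b$ of Ref. [5].
- A polynomial lattice of any order has them exactly when $\omega+B$ vanishes identically or divides $A$ with a quotient of degree at most one.

Theorem 1(a) also applies to the forced lattice of Ref. [3] whenever $d\ge3$. This includes $F(y)=1/(1-y^4)$, which passes the singularity confinement test.

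**Isolated solitons.** A formula might describe a single solution without having a free centre. Natural formulas of this kind are excluded too.

**Corollary 3.** *Let $d\geq3$, and let a real stationary solution of Eq. (1) satisfy $\phi_n=\Phi(n)$ for all large $n$. Suppose that $\Phi$ is nonconstant, holomorphic and of at most polynomial growth in a right half-plane. Then $\Phi$ is not DA.*

*Proof.* Clear the denominators in the stationary equation and substitute $\Phi$. The result has polynomial growth in a half-plane and vanishes at all large integers. After division by a power of $z$ it is bounded, and its zeros violate the Blaschke condition. Hence it vanishes identically. So $\Phi$ satisfies Eq. (5), and Theorem 1 applies. ∎

Such interpolating functions do exist. If $g(0)=\lambda+\lambda^{-1}$ with $0<\lambda<1$, the stable manifold theorem gives a function $f$, analytic at $0$, such that every soliton has $\phi_n=f(t\lambda^n)$ for some $t$ and all large $n$. For $d\ge3$, this function $f$ satisfies no algebraic differential equation.

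## 3. Non-integrable mappings and their invariant structures

Throughout this section $d\ge3$. We treat both parts of Theorem 1 together, using a surface $X$, two involutions $R,S$ and an area form $\Omega$.

In case (a), write $F=P/Q$ in lowest terms and put
$$
X=\mathbb C^2,\quad R(x,y)=(y,x),\quad S(x,y)=(F(y)-x,\,y),\quad \Omega=dx\wedge dy.
$$
In case (b), write $g=P/Q$ in lowest terms, so that $Q(0)\ne0$ and $d=\max(2\deg P+1,\,2\deg Q)$. Let $X$ be the smooth quadric $xy=s^2+J^2$, and put
$$
R(x,y,s)=(y,x,s),\qquad S(x,y,s)=\big(x-2sg(y)+yg(y)^2,\ y,\ yg(y)-s\big),
$$
$$
\Omega=\frac{ds\wedge dy}{y}=\frac{dx\wedge dy}{2s}=\frac{dx\wedge ds}{x}.
$$

The following facts hold in both cases.

- The surface $X$ is simply connected, and its only nowhere vanishing regular functions are constants.
- The form $\Omega$ is regular and nowhere zero, and both $R$ and $S$ reverse its sign.
- The involution $S$ is an automorphism of the complement $U$ of the *polar lines* $y=p$, where $Q(p)=0$. Every nowhere vanishing regular function on $U$ is a function of $y$ alone.
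- The group $\operatorname{Pic}X$ is torsion-free, and $R$ acts on it by $-1$. For the plane it is zero. For the quadric it is generated by the line $L=\{y=0,\ s=iJ\}$, and $L+R(L)$ is the divisor of $s-iJ$.

The stationary mapping is $T=R\circ S$, and $RTR=T^{-1}$. A profile defines a meromorphic curve
$$
q(z)=(\Phi(z),\Phi(z+1))\quad\text{or}\quad q(z)=(\rho(z),\rho(z+1),s(z)),
$$
which satisfies $q(z+1)=T(q(z))$. We write $\mathcal K$ for the field of rational functions on $X$, and $\tilde x=x\circ S$.

### Degree growth

Call a set of irreducible algebraic curves on $X$ *stable* if it contains $R(C)$ for each member $C$, and $S(C)$ for each member that is not a polar line.

**Lemma 4.** *A nonempty stable set contains curves of arbitrarily large degree.*

*Proof.* Let $h_C(f)$ be the number of poles of $f$, with multiplicity, on the smooth projective model of $C$. If $y$ is nonconstant on $C$, we claim that
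$$
d\,h_C(y)\le h_C(x)+h_C(\tilde x). \tag{8}
$$
In case (a) this follows from $F(y)=x+\tilde x$.

In case (b), the rational function $yg(y)^2$ has degree $d$. At a point of the model put $|f|=e^{-\operatorname{ord}f}$. The relations $xy=s^2+J^2$ and $\tilde xy=(yg-s)^2+J^2$ give
$$
|yg|^2\le\max(1,|xy|,|\tilde xy|).
$$
If $|y|\ge1$, then $|yg^2|\le\max(1,|x|,|\tilde x|)$. If $|y|<1$, then $|yg^2|<1$, because $g$ is regular at $0$. Summing pole orders gives (8).

Now suppose that a nonempty stable set has bounded degree. Choose a member $C$ for which $m=h_C(y)$ is maximal. Stability under $R$ gives $h(x)\le m$ on every member. Also $m\ge1$, since $x$ and $y$ cannot both be constant on a curve. Thus $C$ is not a polar line, and $h_C(\tilde x)=h_{S(C)}(x)\le m$. Inequality (8) gives $dm\le2m$, a contradiction. ∎

In particular, every finite stable set is empty. We need two further consequences.

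First, *every $T$-invariant rational function $f$ is constant*. Indeed, $R$ and $S$ both exchange $f$ and $f\circ R$. If $f$ were nonconstant, the components of the level curves of these two functions would form a stable set of bounded degree.

Second, *the curve $q$ is Zariski dense in $X$*. Otherwise its closure would be an irreducible curve $C$, with $y$ nonconstant and $T(C)=C$. Then $S(C)=R(C)$, so $\{C,R(C)\}$ would be stable.

### A Liouville theorem

Call a vector space $E$ of holomorphic functions on $X$ *stable* if, for each $f\in E$, the function $f\circ R$ lies in $E$ and $f\circ S$ agrees on $U$ with an element of $E$.

**Lemma 5.** *A finite-dimensional stable space consists of constants.*

*Proof.* Define an $S$-invariant function $w$ and an exponent $e$ by
$$
w=x(Qx-P),\ \ e=2\quad\text{in case (a)};\qquad w=Qx-Ps,\ \ e=1\quad\text{in case (b)}.
$$
Here $P$ and $Q$ are evaluated at $y$. The map $\pi=(y,w):X\to\mathbb C^2$ is onto. Its fibres are the $S$-orbits where $Q(y)\ne0$, and single points where $Q(y)=0$. In particular, $\pi$ is open.

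An $S$-invariant holomorphic function on $X$ therefore has the form $G\circ\pi$, with $G$ continuous and holomorphic off the branch curve. By Riemann's extension theorem, $G$ is entire.

We claim that, for some $c_0>0$ and all large $r$,
$$
|y|=r,\ \ |w|\le c_0r^{ed/2}\quad\Longrightarrow\quad\text{some point of }\pi^{-1}(y,w)\text{ has }|x|\le1. \tag{9}
$$
To prove this, suppose that $|x|>1$ and $|\tilde x|>1$, so that $|x+\tilde x|\le2|x\tilde x|$.

In case (a) we have $Qx\tilde x=-w$ and $Q(x+\tilde x)=P$. Hence $|w|\ge\frac12\max(|P|,|Q|)$, which is at least a constant times $r^d$.

In case (b), direct calculation gives
$$
Q^2x\tilde x=w^2+J^2P^2,\qquad Q^2(x+\tilde x)=2wQ+yP^2.
$$
Hence $|Q|^2\le|w|^2+|JP|^2$, and
$$
r|P|^2\le2|wQ|+2|w|^2+2|JP|^2\le4|w|^2+3|JP|^2.
$$
For $r\ge6|J|^2$ these imply $8|w|^2\ge\max(r|P|^2,|Q|^2)$, which is at least a constant times $r^d$. This proves (9).

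Let $\|f\|_{r_1,r_2}$ be the maximum of $|f|$ on the compact set $\{|x|\le r_1,\ |y|\le r_2\}\subset X$. If $f=G\circ\pi$, then (9) and the maximum principle in $y$ give
$$
|G(y,w)|\le\|f\|_{1,r}\qquad\text{for }|y|\le r,\ \ |w|\le c_0r^{ed/2}.
$$
On $\{|x|\le r^{5/4},\ |y|\le1\}$ we have $w=O(r^{5e/4})$. Since $d/2>5/4$, it follows for large $r$ that
$$
\|f\|_{r^{5/4},1}\le\|f\|_{1,r}=\|f\circ R\|_{r,1}. \tag{10}
$$
If $f\circ S=-f$, the same inequality follows by considering $f^2$.

Choose a basis $f_i$ of $E$ consisting of eigenvectors of the involution $S$, and put $M(r)=\max_i\|f_i\|_{r,1}$. Each $f_i\circ R$ is a linear combination of the basis. So (10) gives $M(r^{5/4})\le C_0M(r)$ for some constant $C_0$. By iteration, $M(r)$ grows at most like a power of $\log r$.

Each fibre $y=\text{const}$ with $0<|y|\le1$ is an affine line on which $x$ is a polynomial. By Liouville's theorem, every $f\in E$ is constant on these fibres, so $df\wedge dy=0$ on $X$. Applying this to $f\circ R$ gives $df\wedge dx=0$. Hence $f$ is constant. ∎

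### Absence of invariant webs and connections

**Lemma 6.** *There is no nonzero rational symmetric differential form $\vartheta$ of positive degree with $T^*\vartheta\in\mathcal K\vartheta$.*

*Proof.* Suppose that there is one. Both $R$ and $S$ exchange the lines $\mathcal K\vartheta$ and $\mathcal KR^*\vartheta$. After repeated factors are removed, the product $\vartheta\cdot R^*\vartheta$ therefore defines a web invariant under both involutions. This web consists of $m\ge1$ distinct tangent directions at a generic point.

*Case $m\ge2$.* Write the web locally with regular coefficients having no common factor. The components of its discriminant curve form a finite stable set, so the discriminant has no zeros. Since $X$ is simply connected, the web splits into $m$ holomorphic line fields. They are pairwise transverse everywhere and are permuted by $R$ and $S$.

Fix an ordered pair of these fields. Locally choose 1-forms $\eta_1,\eta_2$ having them as kernels, with $\eta_1\wedge\eta_2=\Omega$. There is a unique 1-form $\theta$, the connection form of the pair, such that
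$$
d\eta_1=\theta\wedge\eta_1,\qquad d\eta_2=-\theta\wedge\eta_2.
$$
Write $d\theta=\mu\Omega$. Another choice $(h\eta_1,\eta_2/h)$ replaces $\theta$ by $\theta+dh/h$, so $\mu$ is a global holomorphic function. The involutions permute, up to sign, the functions $\mu$ of the various pairs. By Lemma 5, all of them are constant.

Now consider the linear system
$$
df=p_1\eta_1+p_2\eta_2,\qquad dp_1=-p_1\theta+\mu f\eta_2,\qquad dp_2=p_2\theta+\mu f\eta_1. \tag{11}
$$
Because $\mu$ is constant, the exterior derivative of each right-hand side vanishes as a consequence of (11). The system is thus completely integrable. It keeps its form under
$$
(\eta_1,\eta_2,p_1,p_2)\mapsto(h\eta_1,\ \eta_2/h,\ p_1/h,\ hp_2),
$$
and under a simultaneous change of sign of $\eta_2$, $p_2$ and $\mu$.

Consequently the components $f$ of its solutions form a local system of rank three that depends only on the pair of fields. The involutions permute these local systems. Since $X$ is simply connected, each is spanned by three global holomorphic functions. Their sum over all pairs is a finite-dimensional stable space containing nonconstant functions. This contradicts Lemma 5.

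*Case $m=1$.* The web is a foliation, defined by a 1-form with isolated zeros and with values in a line bundle. This bundle is $R$-invariant, so it is trivial by the description of $\operatorname{Pic}X$. The foliation is therefore given by a regular 1-form $\eta$ with isolated zeros.

We have $R^*\eta=\pm\eta$ and $S^*\eta=h\eta$, where $h$ is regular and nowhere zero on $U$. Thus $h$ depends only on $y$, and $S^2=\mathrm{id}$ gives $h=\pm1$.

Suppose that $R^*\eta=\eta$, and write $d\eta=\mu\Omega$. Then $\mu\circ R=-\mu$ and $\mu\circ S=\pm\mu$, so Lemma 5 gives $\mu=0$. Hence $\eta=df$ with $f$ holomorphic on $X$. The span of $1$ and $f$ is stable, contrary to Lemma 5.

Suppose that $R^*\eta=-\eta$. Then $\eta$ restricts to zero on the fixed curve $x=y$ of $R$. So the algebraic curves tangent to the foliation form a nonempty stable set. By the Darboux–Jouanolou theorem [19], an algebraic foliation of a surface has either finitely many such curves or a nonconstant rational first integral. In both cases their degrees are bounded, contrary to Lemma 4. ∎

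**Lemma 7.** *There is no $T$-invariant rational torsion-free affine connection $\nabla$ on $X$ with $\nabla\Omega=0$.*

*Proof.* By means of $\Omega$, the difference of two such connections is a $T$-invariant symmetric cubic form. It vanishes by Lemma 6, so $\nabla$ is unique if it exists. Since $RTR=T^{-1}$, uniqueness makes $\nabla$ invariant under $R$, and hence under $S$.

The polar curves of $\nabla$ form a finite stable set, so $\nabla$ is regular on $X$. Its Ricci tensor is symmetric, because $\nabla\Omega=0$, and it is $T$-invariant. It therefore vanishes by Lemma 6. In dimension two this means that $\nabla$ is flat.

Since $X$ is simply connected, the solutions of $\nabla df=0$ form a three-dimensional space of global holomorphic functions. This space is stable, contrary to Lemma 5. ∎

### The Galois group of the variational equations

Put $u=x$ in case (a) and $u=s/y$ in case (b). Then $\mathcal K=\mathbb C(u,y)$ and $\Omega=du\wedge dy$.

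Fix $N\ge2$, and let $\mathcal G$ be the algebraic group of $N$-jets of area-preserving maps of $(\mathbb C^2,0)$. Then $\mathcal G=SL_2\ltimes\mathcal U$ with $\mathcal U$ unipotent. The Lie algebra of $\mathcal U$ is
$$
\mathcal H_3\oplus\dots\oplus\mathcal H_{N+1},
$$
where $\mathcal H_j$ is the space of homogeneous Hamiltonians of degree $j$, and the bracket is the truncated Poisson bracket.

Each $\mathcal H_j$ is irreducible under $SL_2$. Since $\{\mathcal H_3,\mathcal H_j\}\neq0$, it follows that $\{\mathcal H_3,\mathcal H_j\}=\mathcal H_{j+1}$. Thus the commutator subgroup $\mathcal U'$ consists of the elements with trivial 2-jet, and $\mathcal U/\mathcal U'\cong\mathcal H_3$.

The group $\mathcal G$ acts on $N$-jets of curves through the origin. It therefore acts on the polynomial ring
$$
\mathcal V=\mathbb C[u',y',\dots,u^{(N)},y^{(N)}],
$$
preserving the grading in which a $j$th derivative has weight $j$.

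The Taylor expansion of $T$ at the generic point $(u,y)$, without its constant term, is an element $\tau\in\mathcal G(\mathcal K)$. The automorphism $\sigma=T^*$ of $\mathcal K$ extends to $\mathcal K\otimes\mathcal V$ by the chain rule:
$$
\sigma(b\otimes v)=\sigma(b)\,(v\circ\tau).
$$

The fixed field of $\sigma$ in $\mathcal K$ is $\mathbb C$, as shown after Lemma 4. We may therefore apply Picard–Vessiot theory to the linear difference equation $\sigma(Y)=\tau Y$ [20, Chapter 1]. It provides an algebraic subgroup $H\subset\mathcal G$, the Galois group, with the following property.

> For every finite-dimensional rational representation $V$ of $\mathcal G$, multiplication by a fundamental solution $Y$ induces a dimension-preserving bijection between the $H$-stable subspaces of $V$ and the $\sigma$-stable $\mathcal K$-subspaces of $\mathcal K\otimes V$. It sends $H$-fixed vectors to $\sigma$-fixed vectors and commutes with $\mathcal G$-equivariant linear maps. In particular, it sends a $\mathcal G$-stable subspace $V_0$ to $\mathcal K\otimes V_0$.

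**Lemma 8.** $H=\mathcal G$.

*Proof.* A proper algebraic subgroup of $SL_2$ has a solvable identity component. It therefore preserves a nonempty finite subset of $\mathbb P^1$, and hence a line in some space of binary forms in $(u',y')$ of positive degree. If the image of $H$ in $SL_2$ were proper, we would obtain a $\sigma$-stable line of symmetric forms, contrary to Lemma 6. So $H$ maps onto $SL_2$.

The image of $H\cap\mathcal U$ in $\mathcal U/\mathcal U'\cong\mathcal H_3$ is then an $SL_2$-stable subspace. It is either zero or all of $\mathcal H_3$.

Suppose that it is zero. Let $V\subset\mathcal V$ be spanned by
$$
W=u'y''-y'u''
$$
and the cubic forms in $(u',y')$. This space is $\mathcal G$-stable, $\mathcal U'$ acts trivially on it, and $W$ is fixed modulo cubic forms. Hence $H$ acts on $V$ through $SL_2$, and complete reducibility gives an $H$-fixed vector whose $W$-coefficient is $1$.

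We obtain a $\sigma$-fixed element $W+\Theta$, where $\Theta$ is a cubic form with coefficients in $\mathcal K$. Such an expression is the function $\Omega(\dot q,\nabla_{\dot q}\dot q)$, on 2-jets of curves, of a unique torsion-free connection with $\nabla\Omega=0$. Explicitly, its acceleration is
$$
\nabla_{\dot q}\dot q=\left(u''-\tfrac13\partial_{y'}\Theta,\ \ y''+\tfrac13\partial_{u'}\Theta\right).
$$
This connection is rational and $T$-invariant, contrary to Lemma 7.

Thus $H\cap\mathcal U$ maps onto $\mathcal U/\mathcal U'$. A subgroup of a nilpotent group that maps onto its abelianization is the whole group. So $H\supset\mathcal U$, and $H=\mathcal G$. ∎

### Proof of Theorem 1

Since $q$ is Zariski dense, evaluation along $q$ is defined on all of $\mathcal K$. Evaluating the derivatives as well gives a homomorphism from $\mathcal K\otimes\mathcal V$ to the meromorphic functions on $\mathcal D$. It turns $\sigma$ into the shift $z\mapsto z+1$, so its kernel $I$ satisfies $\sigma(I)\subset I$.

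Let $V\subset\mathcal V$ consist of the polynomials of weight at most some fixed bound. The space $I\cap(\mathcal K\otimes V)$ is finite-dimensional over $\mathcal K$, so $\sigma$ maps it onto itself. By Lemma 8 and the correspondence above, it equals $\mathcal K\otimes V_0$ for a $\mathcal G$-stable subspace $V_0\subset V$.

Choose $z_0$ at which $u(z)$ and $y(z)$ are holomorphic and $u'(z_0)\ne0$. Every $v\in V_0$ vanishes at the jet of $q$ at $z_0$, translated to the origin. Since $V_0$ is $\mathcal G$-stable, $v$ vanishes on the whole $\mathcal G$-orbit of that jet.

Any germ $(u_1(t),y_1(t))$ through the origin with $u_1'(0)\ne0$ is the image of the germ $(t,0)$ under the area-preserving map
$$
(t_1,t_2)\mapsto\left(u_1(t_1),\ y_1(t_1)+\frac{t_2}{u_1'(t_1)}\right).
$$
The orbit therefore contains all jets with $u'\ne0$ and is Zariski dense. Hence $V_0=0$.

The weight bound and $N$ were arbitrary. So $u(z)$, $y(z)$ and all their derivatives are algebraically independent, which proves (a).

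In case (b), $u$ is algebraic over $\mathbb C(x,y)$. The differential field generated by $x=\rho(z)$ and $y=\rho(z+1)$ therefore also has differential transcendence degree two. This proves (b). ∎

## 4. Conclusions

The cancellation found by Maruno, Ohta and Joshi is necessary as well as sufficient for exact standing waves of the lattices (1). For the QDNLS equation it reduces to the single condition (7). No genericity, smallness or growth assumption enters this classification. Outside the McMillan case, every algebraic relation between a nonconstant profile, its shifts and their derivatives is a consequence of the lattice equation itself.

The results concern analytic profiles and, in the complex case, families with a fixed current. They do not exclude isolated periodic patterns or piecewise-defined solutions. We have not treated travelling waves, stability, or forced mappings of degree two.
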